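# The approximation threshold of Max-k-Ordering is 1/2 + Θ(log log k / log k)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Max-$k$-Ordering asks for a labeling of the vertices of a weighted digraph by $1,\dots,k$ that maximizes the weight of forward edges. Kenkre, Pandit, Purohit and Saket gave a $1/2$-approximation. We improve the ratio to $1/2+\Omega(\log\log k/\log k)$, in time polynomial in the input size and $k$. We also prove matching Unique Games hardness, up to the constant in the second term. For $k=n$, the algorithm approximates Maximum Acyclic Subgraph within $1/2+\Omega(\log\log n/\log n)$, improving the ratio $1/2+\Omega(1/\log n)$ of Charikar, Makarychev and Makarychev.

## 1. Introduction

An instance consists of a loopless digraph on a set $V$ of $n$ vertices, nonnegative edge weights summing to $1$, and an integer $2\le k\le n$. The value $\mathrm{val}(\ell)$ of a labeling $\ell:V\to[k]$ is the weight of the edges $(u,v)$ with $\ell(u)<\ell(v)$. The maximum value is $\mathrm{OPT}$. The case $k=2$ is Max-DiCut, and $k=n$ is Maximum Acyclic Subgraph (MAS). We write ratios as numbers at most $1$, so the "2-approximation" of [1] has ratio $1/2$.

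### Previous results

* **General $k$.** Kenkre, Pandit, Purohit and Saket [1] obtained ratio $1/2$ by LP rounding and proved a matching Sherali–Adams gap. To our knowledge, this is the best ratio stated for general $k$; see also the recent account in [2]. For $k=2$, ratio $0.874$ is known [3].
* **Fixed $k$.** Raghavendra's algorithm [4] is optimal under the Unique Games Conjecture. As noted in [2], its ratio for this problem was not known, and its running time is not polynomial in $k$.
* **MAS.** If $\mathrm{OPT}=1/2+\delta$, the algorithm of Charikar, Makarychev and Makarychev [5] finds value $1/2+\Omega(\delta/\log n)$. This gives ratio $1/2+\Omega(1/\log n)$. If $\mathrm{OPT}=1-\varepsilon$, feedback arc set algorithms [6, 7] find value $1-O(\varepsilon\log n\log\log n)$, which is vacuous for $\varepsilon\ge 1/\log n$.
* **Hardness.** The work of Guruswami, Manokaran and Raghavendra [8] implies that ratio $1/2+o_k(1)$ is Unique-Games-hard (UG-hard).

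### New results

**Theorem 1.** There is an absolute constant $c>0$ and a randomized polynomial-time algorithm that, for all $2\le k\le n$, outputs a labeling with
$$\mathbb E\,\mathrm{val}(\ell)\ \ge\ \Big(\frac12+c\,\frac{\ln\ln(k+1)}{\ln k}\Big)\mathrm{OPT}.$$
For sufficiently large $k$, the ratio is at least $\frac12+\frac{\ln\ln k}{100\ln k}$. In particular, MAS can be approximated within $\frac12+\Omega\big(\frac{\log\log n}{\log n}\big)$.

**Theorem 2.** For every sufficiently large fixed $k$, it is UG-hard to approximate Max-$k$-Ordering within $\frac12+\frac{26\ln\ln k}{\ln k}$.

Both come from a tradeoff for nearly satisfiable instances, which is also tight up to constants.

**Theorem 3.**

(a) Let $1/k\le\varepsilon\le2^{-20}$. If $\mathrm{OPT}\ge1-\varepsilon$, one can find in randomized polynomial time a labeling of expected value at least
$$\frac12+\frac{\ln(1/\varepsilon)}{200\ln k}.$$

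(b) Fix $k$ and $0<\varepsilon\le 1/50$ such that $s:=\frac12+\frac{25\ln(1/\varepsilon)}{\ln k}<1-\varepsilon$. It is UG-hard to distinguish $\mathrm{OPT}\ge1-\varepsilon$ from $\mathrm{OPT}\le s$.

"UG-hard" means that there is a polynomial-time reduction from the gap problem in Khot's conjecture [9]. A proof of that conjecture was recently announced [10]. Our arguments do not use it; with it, Theorems 2 and 3(b) become NP-hardness results.

The constants are not optimized, and the gain for small $k$ is small. The hardness results concern fixed $k$, so we do not claim that our ratio for MAS is optimal.

### Ideas

Using Fourier information from a semidefinite program (SDP) gives advantage of order $1/\log k$ over a random order, in the spirit of [5]. We use about $\log(1/\varepsilon)$ tensor powers of this information, with geometrically increasing exponents. Each power yields one base-4 digit per vertex, and we sort the vertices lexicographically. Apart from a bounded total loss, every digit contributes its own $\Omega(1/\log k)$.

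For hardness, we use a dictatorship test whose steps follow a one-sided stable law of index $\alpha\approx\log(1/\varepsilon)/\log k$. The eigenvalues of its generator lie in a sector of angle $O(\alpha)$. We prove that in Gaussian space, such a sector condition limits the advantage of every ordering to $O(\alpha)$, regardless of the number of labels.

Throughout, $\mathbf i=\sqrt{-1}$, $\operatorname{sgn}0=0$, and $x^\pm=\max(\pm x,0)$.

## 2. The relaxation

We use the standard SDP. It has a unit vector $\mathbf o$ and real vectors $v_i$ for $v\in V$ and $i\in[k]$, subject to
$$\sum_i v_i=\mathbf o,\qquad \langle v_i,v_j\rangle=0\ \ (i\ne j),\qquad \langle u_i,v_j\rangle\ge0\ \ \text{for all }u,v,i,j.$$
Then $y_{uv}(i,j)=\langle u_i,v_j\rangle$ is a probability distribution on $[k]^2$. Its marginals are $x_u$ and $x_v$, where $x_v(i)=\langle\mathbf o,v_i\rangle=\|v_i\|^2$.

For an edge $e=(u,v)$, let $z_e=\sum_{i<j}y_{uv}(i,j)$. The SDP maximizes $z=\sum_e w_ez_e$, and its optimum satisfies $\mathrm{OPT}\le z\le1$.

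As usual, we describe SDP solving and Gaussian sampling in exact arithmetic. The analysis uses only pairwise distributions, and the theorems have enough slack to absorb inverse-polynomial errors.

## 3. Lexicographic rounding

**Proposition 4.** Given a feasible SDP solution of value $z$ and an integer $M\ge1$ with $16^M\le k$, one can sample in polynomial time a labeling with
$$\mathbb E\,\mathrm{val}(\ell)\ \ge\ \frac12+\frac{2M-16^M(1-z+1/k)}{60\ln k}-\frac{4^M}{k}.$$

### 3.1 One digit

We round a complex Gaussian to its quadrant, a variant of the complex rounding of Goemans and Williamson [11].

**Lemma 5.** Let $Z\in\mathbb C^{V\times V}$ be Hermitian positive semidefinite, with unit diagonal and $\operatorname{Re}Z_{uv}\ge0$ for all $u,v$. One can efficiently sample $q:V\to\{0,1,2,3\}$ such that
$$\mathbb E\operatorname{sgn}(q(v)-q(u))=\frac1\pi\arcsin(\operatorname{Im}Z_{uv}),\qquad \Pr[q(u)\ne q(v)]\le\sqrt{1-\operatorname{Re}Z_{uv}}.$$

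*Proof.* The real matrix
$$\begin{pmatrix}\operatorname{Re}Z&\operatorname{Im}Z\\-\operatorname{Im}Z&\operatorname{Re}Z\end{pmatrix}$$
is symmetric positive semidefinite. Sample a centered Gaussian $(X,Y)\in\mathbb R^V\times\mathbb R^V$ with this covariance. Let $q(v)$ be the quadrant containing $(X_v,Y_v)$, numbered counterclockwise. We use the classical identity $\mathbb E\operatorname{sgn}G\operatorname{sgn}G'=\frac2\pi\arcsin\rho$ for standard jointly Gaussian variables with correlation $\rho$.

Let $\Delta=q(v)-q(u)\bmod4$. The law of $(X,Y)$ is invariant under $(X,Y)\mapsto(-Y,X)$, so $q(u)$ is uniform conditional on $\Delta$. The conditional mean of $\operatorname{sgn}(q(v)-q(u))$ is therefore $0,\frac12,0,-\frac12$ for $\Delta=0,1,2,3$, respectively. These are also the values of
$$\tfrac14\big(\operatorname{sgn}X_u\operatorname{sgn}Y_v-\operatorname{sgn}Y_u\operatorname{sgn}X_v\big).$$
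Taking expectations proves the first claim.

For the second, let $\theta=\arccos\operatorname{Re}Z_{uv}\in[0,\pi/2]$. A union bound over the two signs and concavity of sine give
$$\Pr[q(u)\ne q(v)]\le 2\theta/\pi\le\sqrt2\sin(\theta/2)=\sqrt{1-\cos\theta}.\qquad\square$$

### 3.2 The algorithm

For $u,v\in V$, let $D_{uv}=j-i$, where $(i,j)\sim y_{uv}$. Let $S^{(r)}_{uv}$ be the sum of $r$ independent copies of $D_{uv}$. For $T>0$, define
$$Z^{r,T}_{uv}=\mathbb E\,\frac1{1-\mathbf iS^{(r)}_{uv}/T}.$$
With $\psi(x)=x/(1+x^2)$ and $S=S^{(r)}_{uv}$, we have
$$\operatorname{Im}Z^{r,T}_{uv}=\mathbb E\,\psi(S/T),\qquad \operatorname{Re}Z^{r,T}_{uv}=\mathbb E\,\frac1{1+(S/T)^2}.\tag{1}$$

This matrix satisfies the hypotheses of Lemma 5. Its diagonal is $1$ because $D_{vv}=0$. The matrix $\varphi_{uv}(\xi)=\mathbb Ee^{\mathbf i\xi D_{uv}}$ is the Gram matrix of the complex vectors $\sum_je^{\mathbf i\xi j}v_j$. Its entrywise powers are positive semidefinite by the Schur product theorem. Hence so is
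$$Z^{r,T}_{uv}=\int_0^\infty e^{-\xi}\,\varphi_{uv}(\xi/T)^r\,d\xi.$$
For $r\le k$, all entries can be computed in polynomial time by convolution.

The rounding is as follows.

1. Choose $T\in[1,k^2]$ with density $1/(2T\ln k)$.
2. For $m=0,\dots,M-1$, set $r_m=16^m$ and sample $q_m$ by applying Lemma 5 to $Z^{r_m,T}$. The $M$ samples are independent conditional on $T$.
3. Put $v$ in class $\kappa(v)=\sum_{m}4^{M-1-m}q_m(v)$.
4. Let $N=\lfloor k/4^M\rfloor$. Output $\ell(v)=N\kappa(v)+b_v$, where the $b_v$ are independent and uniform in $[N]$.

All labels lie in $[k]$.

### 3.3 Proof of Proposition 4

Fix an edge $e=(u,v)$ and drop the subscripts $uv$. Put $\varepsilon_e=1-z_e=\Pr[D\le0]$. Let $\sigma_m(T)$ be the probability, given $T$, that $u$ and $v$ agree in all digits before digit $m$. By independence and Lemma 5,
$$\mathbb E\operatorname{sgn}(\kappa(v)-\kappa(u))=\frac1{2\ln k}\sum_{m=0}^{M-1}J_m,\qquad J_m=\int_1^{k^2}\frac{\sigma_m(T)}{\pi}\arcsin\big(\operatorname{Im}Z^{r_m,T}\big)\frac{dT}T.\tag{2}$$
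We will show that
$$J_m\ \ge\ \frac2{15}-r_m\Big(\varepsilon_e+\frac1k\Big).\tag{3}$$

For $x\ge0$ we have $e^x\ge1+x+x^2/2+x^3/6\ge1+x^2$. Consequently,
$$1-\frac1{1+x^2}\le1-e^{-x}\le\arctan x\qquad(x\ge0),\tag{4}$$
where the second inequality follows by comparing derivatives.

**Step 1: the earlier digits usually agree.** Let $D_1,D_2,\dots$ be independent copies of $D$, and set
$$S_r=\sum_{p\le r}D_p,\qquad A_r=\sum_{p\le r}\max(|D_p|,1).$$
Then $|S_r|\le A_r\le rk$. Define $h(T)=-\ln\mathbb Ee^{-A_1/T}$, so that $\mathbb Ee^{-A_r/T}=e^{-rh(T)}$.

The function $h$ is continuous and strictly decreasing, and $1/T\le h(T)\le k/T$. So there is a unique $T_m$ with $r_mh(T_m)=1$, and $T_m\in[r_m,r_mk]\subseteq[1,k^2]$. This threshold depends on the edge and is used only in the analysis.

By (1) and (4),
$$1-\operatorname{Re}Z^{r,T}\le\mathbb E\big[1-e^{-A_r/T}\big]\le rh(T).$$
For $T\ge T_m$, Lemma 5 and a union bound now give
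$$\sigma_m(T)\ \ge\ 1-\sum_{p<m}\sqrt{r_p/r_m}\ \ge\ 1-\sum_{p\ge1}4^{-p}=\frac23.\tag{5}$$

**Step 2: separate gain from loss.** Write $r=r_m$, and let
$$P_\pm(T)=\mathbb E\big[\psi(S_r/T)^\pm\big].$$
We have $\arcsin x\ge x$ on $[0,1]$ and $\arcsin x\ge\pi x/2$ on $[-1,0]$. In either case, $\arcsin(P_+-P_-)\ge P_+-\frac\pi2P_-$. Using (5) and $0\le\sigma_m\le1$, we obtain
$$J_m\ \ge\ \frac2{3\pi}\int_{T_m}^{k^2}P_+(T)\frac{dT}T-\frac12\int_0^\infty P_-(T)\frac{dT}T.\tag{6}$$

**Step 3: integrate.** We use the identity
$$\int_a^b\psi(x/T)\frac{dT}T=\arctan(x/a)-\arctan(x/b).$$
Let $\mathcal G$ be the event that $D_1,\dots,D_r$ are all positive. It has probability at least $1-r\varepsilon_e$, and on it $S_r=A_r>0$. Thus the second integral in (6) equals $\frac\pi2\Pr[S_r<0]\le\frac\pi2r\varepsilon_e$.

By (4), the first integral is at least
$$\begin{aligned}
\mathbb E\Big[\mathbf 1_{\mathcal G}\Big(\arctan\frac{A_r}{T_m}-\arctan\frac{A_r}{k^2}\Big)\Big]
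&\ge\mathbb E\big[\mathbf 1_{\mathcal G}(1-e^{-A_r/T_m})\big]-\frac rk\\
&\ge1-e^{-1}-r\varepsilon_e-\frac rk.
\end{aligned}$$
Since $\frac2{3\pi}(1-e^{-1})>0.134>\frac2{15}$ and $\frac2{3\pi}+\frac\pi4<1$, inequality (3) follows.

**Step 4: sum and break ties.** Substitute (3) into (2) and use $\sum_{m<M}r_m\le16^M/15$. This gives
$$\mathbb E\operatorname{sgn}(\kappa(v)-\kappa(u))\ge\frac{2M-16^M(\varepsilon_e+1/k)}{30\ln k}.$$
An edge inside a class goes forward with probability $\frac12-\frac1{2N}$. Therefore
$$\Pr[\ell(u)<\ell(v)]\ge\frac12+\frac12\mathbb E\operatorname{sgn}(\kappa(v)-\kappa(u))-\frac1{2N}.$$
Finally, $1/(2N)\le4^M/k$. Averaging over the edges proves the proposition. $\square$

### 3.4 Proof of Theorem 3(a)

Suppose $z\ge1-\varepsilon$, and take $M=\lfloor\log_{16}(1/\varepsilon)\rfloor$. Then $16^M\le1/\varepsilon\le k$, and Proposition 4 gives
$$\mathbb E\,\mathrm{val}(\ell)\ge\frac12+\frac{M-1}{30\ln k}-\frac1{k\sqrt\varepsilon}.\tag{7}$$
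Since $\log_{16}(1/\varepsilon)\ge5$, we have $M-1\ge\frac35\log_{16}(1/\varepsilon)$. Hence $(M-1)/30\ge0.007\ln(1/\varepsilon)$.

Since $k\ge1/\varepsilon>e$, we also have $(\ln k)/k\le\varepsilon\ln(1/\varepsilon)$. The last term in (7) is therefore at most
$$\frac{\sqrt\varepsilon\,\ln(1/\varepsilon)}{\ln k}\le\frac{0.001\ln(1/\varepsilon)}{\ln k}.$$
The claim follows because $0.006>1/200$. $\square$

## 4. Proof of Theorem 1

Let $z$ be the SDP optimum and $a=1-1/k$. The algorithm runs the roundings described below and returns the best labeling.

### Large $k$

Set $\varepsilon=\ln\ln k/\ln k$.

If $z<1-\varepsilon$, a uniformly random labeling has expected value $a/2$. Its ratio is at least
$$\frac{1-1/k}{2(1-\varepsilon)}\ge\frac12+\frac{\varepsilon-1/k}2.$$

If $z\ge1-\varepsilon$, then (7) gives expected value, and hence ratio, at least
$$\frac12+(1-o(1))\frac{\ln\ln k}{30\ln16\cdot\ln k}.$$

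Since $30\ln16<84$, both ratios exceed $\frac12+\frac{\ln\ln k}{100\ln k}$ for all $k\ge k_0$, where $k_0$ is an absolute constant.

### The remaining $k$

It suffices to obtain expected value $z/2+c_k$, with $c_k>0$, for each of the finitely many $k<k_0$. We combine two known rounding ideas.

**The rounding of [1].** Independently give each $v$ label $i$ with probability $\frac1{2k}+\frac12x_v(i)$. We recall the analysis, keeping the surplus term.

For $e=(u,v)$, let $t_i=\sum_{j>i}y_{uv}(i,j)$ for $1\le i<k$. By Cauchy–Schwarz,
$$\sum_{i<j}x_u(i)x_v(j)\ge\sum_{i\le i'}t_it_{i'}=\frac{z_e^2+\sum_it_i^2}2\ge\frac{z_e^2}{2a}.$$
Also,
$$\sum_{i<j}(x_u(i)+x_v(j))=\mathbb E_{(i,j)\sim y_{uv}}[k-i+j-1]\ge kz_e.$$
So $e$ goes forward with probability at least $\frac14\big(\frac a2+z_e+\frac{z_e^2}{2a}\big)$. By convexity,
$$\mathbb E\,\mathrm{val}\ge\frac z2+\frac{(z-a)^2}{8a}.\tag{8}$$

**A Gaussian perturbation, following Håstad [12].** Fix a small $\eta>0$. Let $g$ be a standard Gaussian in $\mathbf o^\perp$, and let $\sigma\in\{\pm1\}$ be independent of $g$ with mean $\eta$. Define
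$$G_{v,i}=\langle\sigma\mathbf o+g,\ v_i-\mathbf o/k\rangle,\qquad p_v(i)=1/k+\eta G_{v,i}.$$
Then $\sum_ip_v(i)=1$. Moreover,
$$\mathbb EG_{v,i}=\eta\,(x_v(i)-1/k),\qquad \mathbb EG_{u,i}G_{v,j}=\langle u_i-\mathbf o/k,\ v_j-\mathbf o/k\rangle.$$
Expanding the product gives
$$\mathbb E\,p_u(i)p_v(j)=k^{-2}+\eta^2\big(y_{uv}(i,j)-k^{-2}\big).$$

Label the vertices independently according to the $p_v$, using the uniform distribution whenever $p_v$ has a negative entry. The $G_{v,i}$ have uniformly bounded sixth moments. So for a given edge, the probability that a replacement occurs at either endpoint is $O_k(\eta^6)$. The variable $\sum_{i<j}p_u(i)p_v(j)$ has second moment $O_k(1)$. By Cauchy–Schwarz, the replacements change its mean by $O_k(\eta^3)$. Thus
$$\mathbb E\,\mathrm{val}\ge a/2+\eta^2(z-a/2)-O_k(\eta^3).$$
For small enough $\eta=\eta(k)$, there is therefore $\beta_k\in(0,a/4]$ such that this is at least $a/2+\beta_k$ whenever $z\ge3a/4$.

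If $|z-a|\le\beta_k$, the second rounding gives at least $z/2+\beta_k/2$. Otherwise (8) gives at least $z/2+\beta_k^2/8$. This proves the claim for all $k$.

For MAS, take $k=n$ and break ties arbitrarily. $\square$

## 5. An inequality for orderings of Gaussian space

Let $\Delta_k$ be the simplex of probability vectors in $\mathbb R^k$. The constants in this section depend neither on $k$ nor on the dimension.

**Lemma 6.** Let $F,F':\mathbb R^d\to\Delta_k$ be measurable, and let $W$ be a standard Gaussian in $\mathbb R^d$. Put $m_i=\mathbb E[WF_i(W)]$ and $m'_j=\mathbb E[WF'_j(W)]$. For every real $d\times d$ matrix $Q$,
$$\Big|\sum_{i,j}\operatorname{sgn}(j-i)\langle Qm_i,m'_j\rangle\Big|\le12\,\|Q\|_{\mathrm{op}}.$$

*Proof.* Partition $[0,1)$ into consecutive intervals $E_1,\dots,E_k$, where $E_i$ has length $\frac12(\mathbb EF_i+\mathbb EF'_i)$. Sample $W$, then a label $I\sim F(W)$, and then a uniform point $\theta\in E_I$. Independently, sample $(W',I',\theta')$ in the same way using $F'$. Both $\theta$ and $\theta'$ have density at most $2$.

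Given $W,W',I,I'$, the mean of $\operatorname{sgn}(\theta'-\theta)$ is $\operatorname{sgn}(I'-I)$. The sum in the lemma therefore equals
$$\mathbb E\big[\operatorname{sgn}(\theta'-\theta)\langle QW,W'\rangle\big].\tag{9}$$
For a dyadic interval $\Gamma\subseteq[0,1)$, write $\Gamma_0,\Gamma_1$ for its left and right halves. Then
$$\operatorname{sgn}(\theta'-\theta)=\sum_\Gamma\big(\mathbf 1_{\theta\in\Gamma_0}\mathbf 1_{\theta'\in\Gamma_1}-\mathbf 1_{\theta\in\Gamma_1}\mathbf 1_{\theta'\in\Gamma_0}\big).$$
At most one term is nonzero, so we may substitute this into (9) and exchange sum and expectation.

For any event $\mathcal E$ and unit vector $b$, Hölder's inequality gives $|\mathbb E\langle b,W\rangle\mathbf 1_{\mathcal E}|\le3^{1/4}\Pr[\mathcal E]^{3/4}$. If $\Gamma$ has length $2^{-h}$, then $\theta$ falls in a given half of $\Gamma$ with probability at most $2^{-h}$. Hence
$$\|\mathbb E[W\mathbf 1_{\theta\in\Gamma_c}]\|\le3^{1/4}\,2^{-3h/4}\qquad(c=0,1),$$
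and likewise for $(W',\theta')$. By independence, (9) has absolute value at most
$$\|Q\|_{\mathrm{op}}\sum_{h\ge0}2^h\cdot2\sqrt3\cdot2^{-3h/2}=\frac{2\sqrt3}{1-2^{-1/2}}\|Q\|_{\mathrm{op}}\le12\|Q\|_{\mathrm{op}}.\qquad\square$$

Call a real matrix **$\delta$-sectorial** if it is block diagonal and each block has the form
$$(a)\quad\text{or}\quad\begin{pmatrix}a&-b\\b&a\end{pmatrix},\qquad a>0,\quad |b|\le\delta a.$$

**Proposition 7.** Let $L$ be $\delta$-sectorial. Let $X,Y$ be jointly Gaussian, each standard in $\mathbb R^d$, with $\mathbb E\,YX^{\mathsf T}=e^{-L}$. For every measurable $F:\mathbb R^d\to\Delta_k$,
$$\sum_{i<j}\mathbb E\,F_i(X)F_j(Y)\le\frac12+6\delta.$$

*Proof.* Write $L=H+K$, with $H$ diagonal and $K$ antisymmetric. These matrices commute, since $H$ is scalar on each block. Set
$$C=e^{-H/2},\qquad\Sigma=(I-e^{-H})^{1/2},\qquad B=C\Sigma^{-1}=(e^H-I)^{-1/2},\qquad U_t=e^{-tK}.$$
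Each $U_t$ is orthogonal. If $G,W,W'$ are independent standard Gaussians, then $(X,Y)$ has the same law as
$$(CG+\Sigma W,\ \ CU_1G+\Sigma W').$$

Define $\Phi_i(x)=\mathbb EF_i(Cx+\Sigma W)$. This function is smooth, with bounded derivatives of every order. Differentiating the Gaussian density gives
$$\nabla\Phi_i(x)=B\,m_i(x),\qquad m_i(x)=\mathbb E[WF_i(Cx+\Sigma W)].$$
Consider
$$A(t)=\sum_{i,j}\operatorname{sgn}(j-i)\,\mathbb E\,\Phi_i(G)\Phi_j(U_tG).$$
By antisymmetry, $A(0)=0$. Also $A(1)=\sum_{i,j}\operatorname{sgn}(j-i)\mathbb EF_i(X)F_j(Y)$. The quantity in the proposition is at most $\frac12+\frac12A(1)$, so it suffices to prove $|A'(t)|\le12\delta$.

Write $U=U_t$. Then
$$\frac d{dt}\,\mathbb E\,\Phi_i(G)\Phi_j(U_tG)=-\mathbb E\langle\mathcal V(G),G\rangle,\qquad\mathcal V(x)=\Phi_i(x)\,(KU)^{\mathsf T}(\nabla\Phi_j)(Ux).$$
Gaussian integration by parts gives $\mathbb E\langle\mathcal V(G),G\rangle=\mathbb E\operatorname{div}\mathcal V(G)$, and
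$$\operatorname{div}\mathcal V(x)=\langle KU\nabla\Phi_i(x),(\nabla\Phi_j)(Ux)\rangle+\Phi_i(x)\operatorname{tr}\big(U^{\mathsf T}K^{\mathsf T}(\nabla^2\Phi_j)(Ux)\,U\big).$$
The trace vanishes, because $U$ is orthogonal, $K$ is antisymmetric and the Hessian is symmetric. Thus
$$A'(t)=-\mathbb E\sum_{i,j}\operatorname{sgn}(j-i)\,\langle BKUB\,m_i(G),\ m_j(UG)\rangle.$$

On each block, $BKUB$ has norm $|b|/(e^a-1)\le\delta$, where $b=0$ for $1\times1$ blocks. For each fixed $G$, apply Lemma 6 to the functions $F(CG+\Sigma\,\cdot)$ and $F(CUG+\Sigma\,\cdot)$. This gives $|A'(t)|\le12\delta$. $\square$

## 6. Hardness

Fix $k$ and $\varepsilon$ as in Theorem 3(b), and set
$$\alpha=\frac{2\ln(1/\varepsilon)}{\ln k},\qquad\lambda=\ln(4/\varepsilon).$$
The hypothesis $s<1$ implies $\alpha<1/25$. Note that $s=\frac12+12.5\,\alpha$.

### 6.1 The step distribution

We use the discrete stable law of Steutel and van Harn [13]. The power series of $1-(1-\omega)^\alpha$ has nonnegative coefficients summing to $1$ and no constant term. It therefore defines a distribution on the positive integers. Let $D$ be the sum of a Poisson$(\lambda)$ number of independent samples from it. Then
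$$\mathbb E\,\omega^D=\exp\big(-\lambda(1-\omega)^\alpha\big)\qquad(|\omega|\le1),\tag{10}$$
with the principal branch of the power.

Identify $\mathbb Z_k$ with $\{0,\dots,k-1\}$. Let $\nu$ be the law of $(x,y)$, where $x$ is uniform in $\mathbb Z_k$, independent of $D$, and $y=x+D\bmod k$. Both marginals are uniform.

**Lemma 8.** $\Pr_\nu[x<y]\ge1-\varepsilon/2$.

*Proof.* Failure requires $D=0$ or $x+D\ge k$. The first event has probability $e^{-\lambda}=\varepsilon/4$. By (10), the second has probability
$$\mathbb E\min(1,D/k)\le2\,\mathbb E[1-e^{-D/k}]\le2\lambda(1-e^{-1/k})^\alpha\le2\lambda k^{-\alpha}=2\varepsilon^2\ln(4/\varepsilon).$$
This is at most $\varepsilon/4$ for $\varepsilon\le1/50$. $\square$

Let $\chi=(\chi_1,\dots,\chi_{k-1})$ list the nonconstant functions of the real orthonormal Fourier basis of $\mathbb Z_k$. These are the pairs $\sqrt2\cos(2\pi mx/k)$, $\sqrt2\sin(2\pi mx/k)$ for $1\le m<k/2$, together with $(-1)^x$ if $k$ is even.

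**Lemma 9.** $\mathbb E_\nu\,\chi(y)\chi(x)^{\mathsf T}=e^{-L}$ for a $2\alpha$-sectorial matrix $L$.

*Proof.* Let $\omega\ne1$ be a $k$-th root of unity, and write $\lambda(1-\omega)^\alpha=a+\mathbf ib$. Since $|\arg(1-\omega)|<\pi/2$, we have $a>0$ and $|b|\le a\tan(\alpha\pi/2)\le2\alpha a$.

By (10), $\mathbb E[\omega^y\mid x]=e^{-(a+\mathbf ib)}\omega^x$. Taking real and imaginary parts gives the $2\times2$ blocks of $L$. The root $\omega=-1$ gives a $1\times1$ block. $\square$

### 6.2 Functions with small influences

Set $\chi_0=1$. Every $f:\mathbb Z_k^R\to\mathbb R$ has an expansion
$$f(x)=\sum_{\sigma\in\{0,\dots,k-1\}^R}\hat f(\sigma)\prod_r\chi_{\sigma_r}(x_r).$$
This is a multilinear polynomial in the vectors $\chi(x_1),\dots,\chi(x_R)$. Let $|\sigma|$ be the number of nonzero entries of $\sigma$. The noise operator $T_{1-\gamma}$ multiplies $\hat f(\sigma)$ by $(1-\gamma)^{|\sigma|}$. The low-degree influences are
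$$\mathrm{Inf}_r^{\le d}(f)=\sum_{\sigma_r\ne0,\ |\sigma|\le d}\hat f(\sigma)^2.$$

We use the following qualitative form of the invariance principle of Mossel, O'Donnell and Oleszkiewicz [14, Theorem 3.20].

> For every $k$, $\gamma\in(0,1)$ and $\beta>0$, there are $d$ and $\tau>0$, independent of $R$, with the following property. Suppose $f:\mathbb Z_k^R\to[0,1]$ satisfies $\mathrm{Inf}_r^{\le d}(f)\le\tau$ for all $r$. Let $Q$ be the multilinear polynomial of $T_{1-\gamma}f$, and let $X$ be a standard Gaussian in $\mathbb R^{(k-1)R}$. Then $\mathbb E\operatorname{dist}(Q(X),[0,1])^2\le\beta^2$.

For $g:\mathbb Z_k^R\to\Delta_k$, write $I_r(g)=\sum_i\mathrm{Inf}^{\le d}_r(g_i)$. This is convex in $g$. Since $\sum_i\mathbb Eg_i^2\le1$, we have $I_r(g)\le1$ and $\sum_rI_r(g)\le d$.

**Lemma 10.** For every $\eta>0$ there are $d$ and $\tau>0$, independent of $R$, such that every $g:\mathbb Z_k^R\to\Delta_k$ with $\max_rI_r(g)\le\tau$ satisfies
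$$\operatorname{acc}(g):=\sum_{i<j}\mathbb E_{(x,y)\sim\nu^{\otimes R}}\,g_i(x)g_j(y)\le\frac12+12\alpha+\eta.$$

*Proof.* We choose $\gamma$ and $\beta$ at the end, and take $d,\tau$ from the invariance principle.

Let $\rho=\|e^{-L}\|_{\mathrm{op}}<1$. In the Fourier basis, the bilinear form $\mathbb Ef(x)f'(y)$ is block diagonal according to the support of $\sigma$. A block with support size $m$ has norm at most $\rho^m$. So replacing each $g_i$ by $T_{1-\gamma}g_i$ changes each summand of $\operatorname{acc}(g)$ by at most
$$\sup_m\rho^m\big(1-(1-\gamma)^{2m}\big)\le2\gamma\sup_m m\rho^m.\tag{11}$$

Let $Q_i$ be the polynomial of $T_{1-\gamma}g_i$. Then $\sum_iQ_i\equiv1$. Let $(X_r,Y_r)$, for $r\in[R]$, be independent jointly Gaussian pairs of standard vectors with $\mathbb EY_rX_r^{\mathsf T}=e^{-L}$. Multilinearity and Lemma 9 give the exact identity
$$\mathbb E\,(T_{1-\gamma}g_i)(x)\,(T_{1-\gamma}g_j)(y)=\mathbb E\,Q_i(X)Q_j(Y).$$

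Define $F_i=Q_i^+/\sum_jQ_j^+$. The denominator is at least $1$, and $F$ takes values in $\Delta_k$. Pointwise,
$$\sum_i|F_i-Q_i|\le2\sum_iQ_i^-.$$
By the invariance principle, $\|F_i-Q_i\|_2\le2k\beta$ in Gaussian space. Since $\|F_i\|_2\le1$ and $\|Q_i\|_2\le1$, replacing $Q$ by $F$ changes each summand by at most $4k\beta$.

The direct sum of $R$ copies of $L$ is $2\alpha$-sectorial. Proposition 7 therefore gives
$$\sum_{i<j}\mathbb EF_i(X)F_j(Y)\le\frac12+12\alpha.$$
Choose $\gamma$ and $\beta$ so that (11) and $4k\beta$ are both at most $\eta/(2k^2)$. $\square$

### 6.3 Proof of Theorem 3(b)

We use the standard reduction of Khot, Kindler, Mossel and O'Donnell [15].

A unique game is a distribution over triples $(u,v,\pi)$, where $u$ is a left vertex, $v$ is a right vertex and $\pi$ is a permutation of $[R]$. An assignment $\Lambda$ of elements of $[R]$ to the vertices satisfies the triple if $\Lambda(u)=\pi(\Lambda(v))$. The Unique Games Conjecture states that for every $\zeta>0$ there is an $R$ for which it is NP-hard to distinguish games of value at least $1-\zeta$ from games of value at most $\zeta$.

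Choose $\eta\in(0,1)$ with
$$\frac{1/2+12\alpha+2\eta}{1-\eta}<s.$$
Take $d,\tau$ from Lemma 10, and set $N=\lceil1/\eta\rceil$ and $\zeta=\min\{\varepsilon/8,\ \eta\tau^2/(4d)\}$. Write $(x\circ\pi)_r=x_{\pi(r)}$.

**The digraph.** Its vertices are the triples $(v,x,c)$, where $v$ is a right vertex, $x\in\mathbb Z_k^R$ and $c\in[N]$. The index $c$ only serves to make loops rare. The weight of an edge is the probability that the following experiment produces it.

1. Sample a left vertex $u$ from its marginal. Conditional on $u$, sample two independent triples $(u,v,\pi)$ and $(u,v',\pi')$.
2. Sample $(x,y)\sim\nu^{\otimes R}$ and independent uniform $c,c'\in[N]$.
3. Output the edge from $(v,x\circ\pi,c)$ to $(v',y\circ\pi',c')$.

**Completeness.** Suppose $\Lambda$ has value at least $1-\zeta$, and set $\ell(v,x,c)=1+x_{\Lambda(v)}$. With probability at least $1-2\zeta$, both sampled triples are satisfied. The endpoint labels are then $1+x_{\Lambda(u)}$ and $1+y_{\Lambda(u)}$. By Lemma 8,
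$$\mathrm{val}(\ell)\ge1-2\zeta-\varepsilon/2>1-\varepsilon.$$

**Soundness.** Suppose the game has value at most $\zeta$, and let $\ell$ be any labeling. Let $f^v(x)\in\Delta_k$ be the distribution of $\ell(v,x,c)$ for uniform $c$. Define
$$g^u(x)=\mathbb E_{(v,\pi)\mid u}\,f^v(x\circ\pi).$$
Then $\mathrm{val}(\ell)=\mathbb E_u\operatorname{acc}(g^u)$.

Call $u$ *influential* if $I_r(g^u)>\tau$ for some $r$. Let $p$ be the probability that $u$ is influential. For each such $u$, set $\Lambda(u)$ to be one such $r$. By convexity,
$$\mathbb E_{(v,\pi)\mid u}\,I_{\pi^{-1}(r)}(f^v)>\tau.$$
Thus $I_{\pi^{-1}(r)}(f^v)\ge\tau/2$ with conditional probability at least $\tau/2$.

For each $v$, the set $\{r':I_{r'}(f^v)\ge\tau/2\}$ has at most $2d/\tau$ elements. Choose $\Lambda(v)$ uniformly from this set if it is nonempty, and assign all remaining vertices arbitrarily. The expected value of $\Lambda$ is at least $p\tau^2/(4d)$. Hence $p\le4d\zeta/\tau^2\le\eta$, and Lemma 10 gives
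$$\mathrm{val}(\ell)\le\frac12+12\alpha+2\eta.$$

**Removing loops.** Loops have total weight at most $1/N\le\eta$ and are never satisfied. Delete them and renormalize. Completeness does not decrease, and soundness stays strictly below $s$ by the choice of $\eta$.

Both bounds are strict, so we may replace the fixed finite distribution $\nu^{\otimes R}$ by a sufficiently close rational one. Since $k,R,N$ are constants, the reduction runs in polynomial time. $\square$

### 6.4 Proof of Theorem 2

For large $k$, apply Theorem 3(b) with $\varepsilon=1/\ln k$. The ratio of soundness to completeness is
$$\frac{1/2+25\ln\ln k/\ln k}{1-1/\ln k}=\frac12+\frac{25\ln\ln k+O(1)}{\ln k}<\frac12+\frac{26\ln\ln k}{\ln k}.\qquad\square$$
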